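\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\newcommand{\enc}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A simple proof that 2-tag systems efficiently simulate Turing machines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Woods and Neary that 2-tag systems simulate Turing machines in polynomial time. Earlier proofs search the dataword for the next tape symbol. We store the tape in a different basis, in which that symbol is the parity of the length of the dataword, so no search is needed. The tag system is given by seven rule schemes and runs in time $O(t^3)$.
\end{abstract}

\section{Introduction}\label{sec:intro}
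A 2-tag system has no states, and its rules cannot see which symbols are adjacent. This makes it hard to imitate the head of a Turing machine. Cocke and Minsky~\cite{CM} avoided the difficulty by writing the tape in unary, at an exponential cost in time. The small universal Turing machines of Minsky~\cite{Min} and Rogozhin~\cite{Rog} simulate 2-tag systems and inherited this cost.

In 2006 Woods and Neary~\cite{WN} reduced the time for simulating $t$ steps to $O(t^4(\log t)^2)$. With $A\mapsto B$ meaning that $B$ simulates $A$, their route is
\begin{align*}
\text{Turing machine}&\mapsto\text{clockwise Turing machine}\\
&\mapsto\text{cyclic tag system}\mapsto\text{2-tag system},
\end{align*}
where the first two links come from~\cite{NW}. Neary~\cite{Nea} improved the bound to $O(t^2\log t)$, and Cook~\cite{Cook} gave a direct simulation by a tag system, which is the simplest earlier proof that we know of. All of these proofs use the method of~\cite{NW}. To isolate the symbol next to the head, every second remaining candidate is marked off, again and again. A counter is halved alongside to signal when to stop. The marks are then removed, and the counter is doubled if the tape has outgrown it. Halava's recent machine-checked work~\cite{Hal} also follows~\cite{NW}, with a local repair to the doubling of the counter.

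The tag system in this paper does no marking, has no counter, and never isolates a tape symbol. Our route is
\[
\text{Turing machine}\mapsto\text{ring machine}\mapsto\text{2-tag system},
\]
where a ring machine is a finite control with a circular binary tape. The first link is routine. In the second, each step costs three traversals of the dataword.

\begin{theorem}\label{thm:main}
For every deterministic single-tape Turing machine $M$ there is a 2-tag system $T_M$ that simulates $M$. If $M$ runs in time $t$ then $T_M$ runs in time $O(t^3)$, and so in particular in time $O(t^4(\log t)^2)$.
\end{theorem}

This contains the main theorem of~\cite{WN}, though it does not reach Neary's later bound. Its consequences for small universal machines are surveyed in~\cite{Survey}.

The idea is as follows. One operation that a 2-tag system performs easily is to replace a sequence of bits by its prefix sums modulo~2. On generating functions this is division by $1+z$. Advancing a tape is division by $z$. We therefore store the tape $w(z)$ as $w(1+z)$. When the tape length $n$ is a power of~2, the identity
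\begin{equation}\label{eq:frob}
(1+z)^n=1+z^n \pmod 2
\end{equation}
lets us write to the tape and also lengthen it.

Several ingredients are borrowed. Branching on parity is due to Cocke and Minsky~\cite{CM}. One-way circular tapes, and a power of~2 that is doubled on demand, both appear in~\cite{NW}. Identity~\eqref{eq:frob} is a standard tool for additive cellular automata~\cite{MOW}. The closest precedent for our encoding is in Smith's work on Wolfram's 2-state, 3-symbol machine~\cite{Smith}. There, strings of length $2^k$ are chosen to show a prescribed sequence of parities under repeated prefix-sum scans, with lengths fixed in advance according to the number of steps to be simulated. Here we use one such string as a memory that a tag system can rewrite indefinitely and enlarge as it runs.

\subsection{Preliminaries}
The empty word is $\epsilon$. Sums of bits are taken modulo~2, including in subscripts and exponents. To a binary word $w=w_0\ldots w_{n-1}$ we associate the polynomial $w(z)=\sum_i w_iz^i$ over the two-element field.

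Turing machines have a two-way infinite tape and any finite alphabet. As usual, a time bound $t$ is positive and at least the input length. A system \emph{simulates} a machine if its initial configuration is computable in logspace from the machine's input, it halts exactly when the machine does, and the machine's final configuration is then computable in logspace from its own. In particular the input encoding does not depend on $t$.

\section{2-tag systems}\label{sec:tag}
Tag systems go back to Post~\cite{Post}.

\begin{definition}[2-tag system]
A 2-tag system has a finite alphabet and, for each symbol $\sigma$, at most one rule $\sigma\to P(\sigma)$, where $P(\sigma)$ is a word. Its configuration is a word, called the dataword. A step changes the dataword $\sigma\sigma'v$, where $\sigma,\sigma'$ are symbols, into $vP(\sigma)$. The system halts if the first symbol has no rule or fewer than two symbols remain.
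\end{definition}

Our system has a padding symbol $\#$ with the rule $\#\to\epsilon$. Its datawords are made of \emph{blocks}, which are words of the form $\sigma_0\sigma_1\#^e$ with $e\in\{0,1\}$. A block is \emph{entered in phase}~0 if it reaches the front of the dataword intact, and \emph{in phase}~1 if the preceding step has deleted its first symbol.

\begin{lemma}\label{lem:block}
Suppose that a block $\sigma_0\sigma_1\#^e$, followed by another block, is entered in phase $p$, and that $\sigma_p$ has a rule. Then in at most two steps the block is consumed, exactly $P(\sigma_p)$ is appended, and the next block is entered in phase $p+e$.
\end{lemma}
\begin{proof}
The first step appends $P(\sigma_p)$. Let $\sigma$ be the first symbol of the next block. If $e=0$, this step deletes $\sigma_0\sigma_1$ when $p=0$, and $\sigma_1\sigma$ when $p=1$. If $e=1$ and $p=1$, it deletes $\sigma_1\#$. If $e=1$ and $p=0$, it deletes $\sigma_0\sigma_1$, and a second step deletes $\#\sigma$ and appends nothing.
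\end{proof}

Thus the phase is a running sum of the exponents $e$. This is the only property of 2-tag systems that we use.

\section{Ring machines}\label{sec:ring}
A ring machine resembles the clockwise Turing machine of~\cite{NW}, except that it gains space by duplicating its whole tape.

\begin{definition}[ring machine]
A ring machine has a finite set $Q$ of states and a partial function $\delta:Q\times\{0,1\}\to Q\times\{0,1\}$. A configuration is a pair $(q,w)$, where $q\in Q$ and $w$ is a binary word whose length is a power of~2. Let $w=rv$, with $r$ a bit. If $\delta(q,r)=(q',y)$ then the machine makes the step
\[
(q,rv)\vdash(q',vy),
\]
and if $\delta(q,r)$ is undefined it halts.

Some states are designated as growing, and these always write the bit that they read, so $y=r$. A doubling consists of $|w|$ consecutive steps from growing states, which rotate $w$ back to itself, after which $w$ is replaced by $ww$. We consider only computations that are sequences of doublings and of steps from non-growing states.
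\end{definition}

\begin{example}
If $q$ is not growing and $\delta(q,1)=(q',0)$, then $(q,1101)\vdash(q',1010)$. A doubling that starts from $1010$ takes four steps and gives $10101010$.
\end{example}

\begin{theorem}\label{thm:ring}
Every deterministic single-tape Turing machine $M$ is simulated by a ring machine $R_M$. If $M$ runs in time $t$ then $R_M$ makes $O(t^2)$ steps, on words of length $O(t)$.
\end{theorem}
\begin{proof}
Write a configuration of $M$ as a two-way infinite sequence of \emph{letters} $\gamma_i$. A letter is a tape symbol, paired with the state if its square is scanned. The scanned letter counts as non-blank. The next configuration is given by a fixed local rule $\gamma'_i=f(\gamma_{i-1},\gamma_i,\gamma_{i+1})$, where we let a halting configuration be its own successor.

A \emph{window} is a segment $\gamma_1\ldots\gamma_m$ that contains all non-blank letters, with $m\geqslant4$ a power of~2. It is \emph{safe} if its last three letters are blank. The word of $R_M$ holds a window as $m$ fields of $\ell$ bits each, where the constant $\ell$ is a power of~2. A field is the code of a letter followed by a flag bit, which is~1 only in the last field. By counting modulo $\ell$ and watching the flags, $R_M$ knows where each field ends and where each pass over the word ends. It starts with the shortest safe window that begins at the first input square, and it uses three kinds of pass.

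\begin{itemize}
\item \emph{Update.} While reading field $i$ of a safe window, write the letter $\gamma'_{i-2}=f(\gamma_{i-3},\gamma_{i-2},\gamma_{i-1})$ and copy the flag. This needs only the three previous letters, which are blank at the start of the pass. The result $\gamma'_{-1}\ldots\gamma'_{m-2}$ is a window of the next configuration, since every non-blank $\gamma'_i$ has $0\leqslant i\leqslant m-2$. The finite control notes whether this configuration is halting and whether the window is safe. If it is halting, halt. Otherwise update again, first making the next two passes if the window is not safe.
\item \emph{Double.} Copy the word for exactly one pass, in growing states. These states are used nowhere else. The word becomes two copies of the window.
\item \emph{Clear.} Copy the first half, changing its final flag to~0. Overwrite the letters of the second half with blanks, copying its flags. This gives a safe window of length $2m$.
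\end{itemize}

The position in the window of the last non-blank letter is at most $t$ initially, and rises by at most~3 in each of the at most $t$ updates. We double only when this position is at least $m-2$. Hence $m=O(t)$ throughout, and there are at most $3t$ passes of $O(t)$ steps each.
\end{proof}

\section{2-tag systems efficiently simulate ring machines}\label{sec:main}
Fix a ring machine $R$. We construct a 2-tag system $T_R$ that simulates it.

\subsection{Encoding}
The symbols of $T_R$ are $\#$ and $a_x,b_x,c_x,q_x,\dot q_x,\ddot q_x$, for all bits $x$ and states $q$. A bit $x$ is held in one of the blocks
\[
A_x=a_x\,a_{x+1}\,\#^x,\qquad B_x=b_x\,b_{x+1},\qquad C_x=c_x\,c_{x+1}.
\]
For a state $q$ and a binary word $s=s_0\ldots s_{n-1}$, let
\[
\enc{q}{s}=A_{s_0}\ldots A_{s_{n-1}}\;q_0\,q_1 .
\]

\begin{definition}[encoding of a configuration]
For a binary word $w$, let $\hat w$ be the word of the same length with $\hat w(z)=w(1+z)$. The configuration $(q,w)$ is encoded by the dataword $\enc{q}{\hat w}$.
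\end{definition}

The map $w\mapsto\hat w$ is its own inverse. It is computable in logspace, because $\hat w_i=\sum_j\binom{j}{i}w_j$ and, by Lucas' theorem, $\binom{j}{i}$ is odd exactly when no binary digit of $i$ exceeds the corresponding digit of $j$.

\subsection{The simulation}
The following rules, for $x\in\{0,1\}$, do not depend on $R$:
\[
a_x\to B_x,\qquad b_x\to C_x,\qquad c_x\to A_x,\qquad \#\to\epsilon .
\]
Each transition $\delta(q,r)=(q',y)$ contributes three more:
\[
q_r\to\dot q_r\,\dot q_r\,\#^{r+y},\qquad
\dot q_r\to\ddot q_r\,\ddot q_r\,\#^{y}\,(A_0)^g,\qquad
\ddot q_r\to q'_0\,q'_1 ,
\]
where $g=1$ if $q$ is growing and $g=0$ otherwise. There are no other rules.

We first show that these rules compute prefix sums. For a bit $u$, let $S_u(s)$ be the word of the same length as $s$ whose $i$th bit is $u+s_0+\dots+s_i$.

\begin{lemma}\label{lem:rounds}
Let $s$ be a binary word of any length $n\geqslant1$, let $r$ be the sum of its bits, and let $\delta(q,r)=(q',y)$. Then $T_R$ takes $\enc{q}{s}$ to $\enc{q'}{0^gS_{r+y}(s)}$ in at most $6(n+1)$ steps.
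\end{lemma}
\begin{proof}
By Lemma~\ref{lem:block}, the blocks $A_x$, $B_x$ and $C_x$, when entered in phase $p$, append $B_{x+p}$, $C_{x+p}$ and $A_{x+p}$ respectively. The block $A_x$ adds $x$ to the phase, and the other two leave it unchanged. Put $p_i=s_0+\dots+s_i$. We follow three rounds of $n+1$ blocks each.

The first round starts in phase~0. So $A_{s_i}$ appends $B_{p_i}$, and $q_0q_1$ is entered in phase $r$. The round leaves
\[
B_{p_0}\ldots B_{p_{n-1}}\;\dot q_r\,\dot q_r\,\#^{r+y},
\quad\text{entered in phase } r.
\]
The second round leaves
\[
C_{p_0+r}\ldots C_{p_{n-1}+r}\;\ddot q_r\,\ddot q_r\,\#^{y}\,(A_0)^g,
\quad\text{entered in phase } r+(r+y)=y.
\]
The third round, which stops before $(A_0)^g$, leaves
\[
(A_0)^g\,A_{p_0+r+y}\ldots A_{p_{n-1}+r+y}\;q'_0\,q'_1,
\quad\text{entered in phase } y+y=0.
\]
This is $\enc{q'}{0^gS_{r+y}(s)}$, and each block took at most two steps.
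\end{proof}

The next lemma translates reading, writing and doubling into operations on the encoded word.

\begin{lemma}\label{lem:algebra}
Let $r$ and $y$ be bits, and let $w=rv$ be a binary word whose length $n$ is a power of~2. Then
\begin{enumerate}
\item[(i)] the bits of $\hat w$ sum to $r$;
\item[(ii)] $S_{r+y}(\hat w)=\widehat{vy}$;
\item[(iii)] $0^n\hat w=\widehat{ww}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The sum is $\hat w(1)=w(0)=r$.

(ii) The word $h=vy$ satisfies $z\,h(z)=w(z)+r+yz^n$. Substituting $1+z$ for $z$ and using~\eqref{eq:frob} gives
\[
(1+z)\,\hat h(z)=\hat w(z)+(r+y)+yz^n .
\]
Comparing coefficients, $\hat h_0=(r+y)+\hat w_0$ and $\hat h_i=\hat h_{i-1}+\hat w_i$ for $0<i<n$.

(iii) The polynomial of $ww$ is $(1+z^n)\,w(z)$. By~\eqref{eq:frob}, the same substitution turns it into $z^n\hat w(z)$.
\end{proof}

\begin{example}
For the step $(q,1101)\vdash(q',1010)$ of Section~\ref{sec:ring} we have $\widehat{1101}=1011$ and $\widehat{1010}=0010$. The tag system passes through
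\[
\begin{array}{ll}
A_1A_0A_1A_1\;q_0\,q_1 & \text{in phase }0,\\
B_1B_1B_0B_1\;\dot q_1\,\dot q_1\,\# & \text{in phase }1,\\
C_0C_0C_1C_0\;\ddot q_1\,\ddot q_1 & \text{in phase }0,\\
A_0A_0A_1A_0\;q'_0\,q'_1 & \text{in phase }0.
\end{array}
\]
\end{example}

\subsection{Proof of main result}
\begin{theorem}\label{thm:tag}
The 2-tag system $T_R$ simulates $R$. If $R$ halts within $\tau\geqslant1$ steps, on words of length at most $N$, then $T_R$ halts within $O(\tau N)$ steps.
\end{theorem}
\begin{proof}
Suppose that $R$ is in configuration $(q,w)$, with $w=rv$ of length $n$, and that the dataword is $\enc{q}{\hat w}$. There are three cases.

\emph{$R$ steps from a non-growing state to $(q',vy)$.} By Lemma~\ref{lem:rounds} and Lemma~\ref{lem:algebra}(i) and~(ii), the dataword becomes $\enc{q'}{\widehat{vy}}$.

\emph{$R$ performs a doubling.} In each of its $n$ steps $g=1$ and $r+y=0$. Leading zeros do not affect the sum of a word, and $S_0(0^js)=0^jS_0(s)$. So the same lemmas show, by induction on $j$, that if the first $j$ steps lead to state $q'$ and rotate $w$ to $h$, then the dataword becomes $\enc{q'}{0^j\hat h}$. For $j=n$ we have $h=w$, and by Lemma~\ref{lem:algebra}(iii) the dataword is $\enc{q'}{\widehat{ww}}$.

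\emph{$R$ halts.} By Lemma~\ref{lem:algebra}(i), the first round in the proof of Lemma~\ref{lem:rounds} brings $q_r$ to the front within $2n$ steps. This symbol has no rule, so $T_R$ halts. The dataword ends with $B_{p_0}\ldots B_{p_{n-1}}$, which lists the prefix sums of $\hat w$. From these we recover $\hat w$, and then $w$, in logspace.

Each step of $R$, inside a doubling or not, costs at most $6(N+1)$ steps of $T_R$.
\end{proof}

To prove Theorem~\ref{thm:main}, let $T_M=T_{R_M}$. Theorem~\ref{thm:ring} gives $\tau=O(t^2)$ and $N=O(t)$, so by Theorem~\ref{thm:tag} the system $T_M$ simulates $M$ in time $O(t^3)$.\qed

\medskip
In~\cite{WN} a tag system that enters a cycle is also deemed to have finished. Theorem~\ref{thm:main} holds under this convention too. Each update moves the scanned letter at least one place to the right in the window, so if $M$ runs forever then the dataword grows without bound and $T_M$ never cycles.

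\end{document}
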